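# Proper learning of polytrees with unknown skeleton in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tree-structured distributions can be learned efficiently by the Chow–Liu algorithm, whatever their parameters. For polytrees, the known efficient proper learners need either the true skeleton or a faithfulness-type condition, and it has been open whether both can be dispensed with. We show that they can. For every fixed $d$, a polynomial-time algorithm takes $\tilde O(p^2k^{d+1}/\varepsilon)$ observations from any polytree distribution with $p$ variables, alphabet size $k$ and in-degree at most $d$. It returns a polytree distribution of in-degree at most $d$ within Kullback–Leibler divergence $\varepsilon$. The algorithm is a hybrid method. Score differences act as conditional independence tests and restrict the search space adaptively, and the score is then minimized exactly over this space. The restricted space need not contain the true polytree, but we prove that it contains a nearly equivalent one. We also obtain a multiplicative guarantee under misspecification.

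**Keywords:** Bayesian network, polytree, structure learning, hybrid method, Chow–Liu algorithm, proper learning, faithfulness.

## 1 Introduction

A polytree is a directed acyclic graph (DAG) whose skeleton is a forest. Bayesian networks on polytrees allow fast exact inference, and unlike trees they can describe several independent causes of one effect. A polytree in which every node has at most $d$ parents is a $d$-polytree.

We consider i.i.d. observations from a distribution $P$ that factorizes according to an unknown $d$-polytree. The aim is to find a $d$-polytree distribution close to $P$ in Kullback–Leibler (KL) divergence. This is called proper learning. For $d=1$ it is achieved by the algorithm of Chow and Liu [1968], with a nearly optimal sample size [Daskalakis and Pan, 2021; Bhattacharyya et al., 2023].

For $d\ge2$, methods that recover the graph need conditions on the parameters, such as non-degeneracy or strong faithfulness [Rebane and Pearl, 1987; Geiger et al., 1990; Wang et al., 2024]. The same holds for the result of Nandy, Hauser and Maathuis [2018] that the forward phase of greedy equivalence search (GES) recovers polytrees. The thin junction tree learners of Narasimhan and Bilmes [2004] and Chechetka and Guestrin [2007] assume strong connectivity, and they do not return polytrees.

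Maximizing the likelihood needs no such condition. For general inputs, however, it is NP-hard even approximately and for $d=2$ [Dasgupta, 1999]. Harviainen et al. [2026] give recent exact and approximation algorithms for score optimization over polytrees.

Choo et al. [2024] asked whether learning remains hard when $P$ really is a $d$-polytree distribution. They gave an efficient proper learner when the skeleton is known, and conditions under which the skeleton can be recovered. Bhattacharyya et al. [2024] allowed misspecification. They too need the skeleton, and they note that no hardness result explains this need. Table 1 compares these results.

**Table 1.** Guarantees for $d$-polytrees with fixed $d\ge 2$.

| | unknown skeleton | arbitrary parameters | polynomial time | returns a polytree |
|---|---|---|---|---|
| Graph recovery methods | ✓ | ✗ | ✓ | ✓ |
| Thin junction trees | ✓ | ✗ | ✓ | ✗ |
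| Exhaustive search | ✓ | ✓ | ✗ | ✓ |
| Choo et al.; Bhattacharyya et al. [2024] | ✗ | ✓ | ✓ | ✓ |
| This paper | ✓ | ✓ | ✓ | ✓ |

We answer the question of Choo et al.: $d$-polytrees are properly learnable in polynomial time, with no knowledge of the skeleton and no condition on the parameters. Zero probabilities and deterministic relations are allowed. Our sample size is larger than that of the known-skeleton case by a factor of about $p$.

Following Nandy et al. [2018], we treat score differences as conditional independence tests. Their hybrid method lets its restriction depend on the state of the search, and, as here, a structural theorem shows that the restriction does no harm. In our setting the restriction depends on a prospective parent $u$, and the tests determine which sets of nodes may lie behind an edge out of $u$. This restriction is strong enough that exact optimization can replace greedy search.

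Section 2 fixes notation, and Section 3 shows that the usual fixed restrictions fail. Section 4 gives the algorithm and the structural theorem. Sections 5 and 6 give finite sample guarantees for well-specified and misspecified models, and Section 7 discusses what remains open. Proofs are collected in the supplement at the end.

## 2 Preliminaries

### 2.1 Graph terminology

Let $V$ be a set of $p\ge2$ nodes, and let $d\ge1$. The parents of $y$ are $\mathrm{Pa}(y)$, and its *family* is $\{y\}\cup\mathrm{Pa}(y)$. Every node is its own ancestor and descendant.

Deleting an edge $e=x\to y$ of a polytree splits the tree containing it into the *tail side* $T(e)\ni x$ and the *head side* $H(e)\ni y$. The tail side is closed under taking ancestors, and the head side is closed under taking descendants.

### 2.2 Bayesian network terminology

Nodes are identified with random variables on an alphabet of size $k\ge2$. Their joint distribution is $P$, with marginals $P_S$. We write $h$ for entropy and $I$ for mutual information. Conditioning on $\varnothing$ means no conditioning.

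For a DAG $\mathcal G$ on $S\subseteq V$, put $P_{\mathcal G}(x_S)=\prod_{v\in S}P(x_v\mid x_{\mathrm{Pa}(v)})$ and
$$\Delta(\mathcal G)=\mathrm{KL}(P_S\|P_{\mathcal G})=\sum_{v\in S}h(v\mid \mathrm{Pa}(v))-h(S).$$
This is the smallest divergence from $P_S$ to a distribution that factorizes according to $\mathcal G$. If it is zero, $P_S$ is *Markov* to $\mathcal G$. The letter $C$ denotes absolute constants.

### 2.3 Properties of a scoring criterion

We use decomposable scores $\mathcal S(\mathcal G)=\sum_v\sigma(v,\mathrm{Pa}(v))$, where smaller is better.

**Definition 2.1.** A score is *$\delta$-accurate* for $P$ if there is a set function $g$ such that
$$\tfrac14\Delta(\mathcal G)-|S|^2\delta\ \le\ \mathcal S(\mathcal G)-g(S)\ \le\ 4\Delta(\mathcal G)+|S|^2\delta$$
for every $S\subseteq V$ and every DAG $\mathcal G$ on $S$ of in-degree at most $d$.

The function $g$ need not be known. The oracle score $\sigma(v,\Pi)=h(v\mid\Pi)$ is $0$-accurate.

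## 3 Inconsistency of search restricted to a fixed graph

Hybrid methods usually fix an undirected graph first and then search among its oriented subgraphs. Natural choices are a Chow–Liu tree and the conditional independence graph (CIG), which joins two nodes that are dependent given all others. Both can fail with the oracle score.

**Example 1.** Let $a_1,a_2,b_1,b_2$ be independent fair bits, and put $a=a_1a_2$, $b=b_1b_2$ and $c=(a,b)$. The distribution is Markov to the $2$-polytree
$$a_1,a_2\to a\to c\leftarrow b\leftarrow b_1,b_2.$$
The nodes $a,b,c$ are isolated in the CIG, so search restricted to the CIG fails.

Since $I(a_i;a)=I(a_i;c)$ and $I(b_i;b)=I(b_i;c)$, the star with centre $c$ is a Chow–Liu tree. Any orientation of this star with in-degree at most $2$ makes one of the four bits, say $a_1$, a child of $c$. This implies that $a_1$ and $a_2$ are independent given $c$, which is false. Thus $a$ cannot safely be treated as a leaf, although it is independent of everything else given $c$.

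**Remark 3.1.** Search by single edge additions also fails. If one variable is the sum modulo $2$ of two independent fair bits, no single edge improves on the empty graph.

## 4 Adaptively restricted polytree search (ARPS)

We restrict the head side that an edge may have. Fix a tuning parameter $\delta\ge0$, and put
$$\eta=(d+2)^2\delta,\qquad \gamma=16d\eta .$$

Let $F\subseteq V$ with $2\le|F|\le d+1$, and let $z$ be $\varnothing$ or a node outside $F$. A *split DAG* on $F\cup z$ is given by a partition of $F$ into nonempty sets $A$ and $B$. In it, $z$ has no parents, $A\cup z$ and $B\cup z$ are complete, and no edge joins $A$ to $B$. Such a DAG has in-degree at most $d$ and $\Delta=I(A;B\mid z)$.

Let $\tau(F,z)$ be the smallest score of a split DAG minus the smallest score of any DAG on $F\cup z$ of in-degree at most $d$.

**Definition 4.1 (Link).** For a node $z$, the set $F$ is a *$z$-link* if $\tau(F,z)>2\eta$. It is a *$\varnothing$-link* if $\tau(F,\varnothing)>2\eta+8p\gamma$. For $W\subseteq V$, let $\mathcal P_z^W$ be the partition of $W\setminus z$ into the connected components of the hypergraph of $z$-links contained in $W$.

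The partitions for different $z$ can disagree, since a test may go either way on a weak dependence. The next definition reconciles them.

**Definition 4.2 (Solid set).** A nonempty set $K\subseteq W$ is *solid* in $W$ if it lies within one member of $\mathcal P_z^W$ for every $z\in W\setminus K$.

The maximal solid subsets of any $X\subseteq W$ partition $X$, and they are found by *refinement*. Start from $\{X\}$. While some part $K$ is divided by $\mathcal P_z^W$ for some $z\in W\setminus K$, divide it accordingly. No solid subset of $X$ is ever divided, and the final parts are solid.

The *blocks of $u$* are the maximal solid subsets of $W\setminus u$. We write $B(u,v)$ for the block of $u$ that contains $v$.

**Definition 4.3 (Admissible polytree).** A connected $d$-polytree on $W$ is *admissible* if the head side of every edge $u\to v$ equals $B(u,v)$.

Building components from tests on small sets follows Chechetka and Guestrin [2007], and dynamic programming over such components follows Narasimhan and Bilmes [2004]. Refinement is a form of the dependency basis computation of Beeri [1980]. Its error analysis below is in the spirit of the approximate implications of Kenig and Suciu [2020].

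### 4.1 The ARPS algorithm

**Algorithm 4.1.** *Input:* a score, $d$ and $\delta$.

1. Start from the partition $\{V\}$. While some part $W$ has $|\mathcal P_\varnothing^W|>1$, replace $W$ by the maximal subsets, solid in $W$, of the members of $\mathcal P_\varnothing^W$.
2. On each final part $W$, find an admissible polytree of minimum score. If there is none, take the empty graph.
3. Return the union $\hat{\mathcal G}$ of these graphs.

Step 2 is a dynamic program. Call $\Pi\subseteq W\setminus v$ *valid* for $v$ if $|\Pi|\le d$, the sets $W\setminus B(w,v)$ for $w\in\Pi$ are disjoint, and their union is a union of blocks of $v$. Let $\mathcal O(v,\Pi)$ be the set of the remaining blocks of $v$. For each node $u$ and each block $B$ of $u$, compute
$$\mathrm{Out}(u,B)=\min_{v\in B,\ \Pi\ni u}\Big\{\sigma(v,\Pi)+\sum_{w\in\Pi\setminus u}\mathrm{In}(w,B(w,v))+\sum_{B'\in\mathcal O(v,\Pi)}\mathrm{Out}(v,B')\Big\},\tag{1}$$
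$$\mathrm{In}(u,B)=\min_{\Pi:\,B\in\mathcal O(u,\Pi)}\Big\{\sigma(u,\Pi)+\sum_{w\in\Pi}\mathrm{In}(w,B(w,u))+\sum_{B'\in\mathcal O(u,\Pi)\setminus\{B\}}\mathrm{Out}(u,B')\Big\}.\tag{2}$$
Here $\Pi$ is valid for $v$ in (1) and for $u$ in (2), and an empty minimum is $\infty$. The optimum on $W$ is the right side of (2) for any fixed $u$, with both references to $B$ omitted.

### 4.2 Soundness and error bound

The true polytree need not be admissible. In Example 1, add a copy $a'$ of $a$ as a child of $c$. The head side of $a\to c$ then consists of two blocks of $a$. Replacing $c\to a'$ by $a\to a'$ repairs this and changes no in-degree. The next theorem is proved by showing that moving tails to ancestors in this way works in general, once Step 1 has removed the weak edges.

**Theorem 4.1.** Let $P$ be Markov to a $d$-polytree, and let the score be $\delta$-accurate for $P$. Then there are admissible polytrees on the final parts of Step 1 whose union $\mathcal G'$ satisfies $\Delta(\mathcal G')\le33dp^2\gamma$.

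**Theorem 4.2.** Given the local scores, ARPS returns a $d$-polytree $\hat{\mathcal G}$ in $O_d(p^{d+3})$ operations. Under the assumptions of Theorem 4.1,
$$\Delta(\hat{\mathcal G})\le Cd^4p^2\delta.$$
The same bound holds for every $d$-polytree on $V$ whose score is at most $\mathcal S(\hat{\mathcal G})$.

Taking $\delta=0$ gives the following.

**Corollary 4.1 (Soundness).** If $P$ is Markov to some $d$-polytree, then ARPS with the oracle score finds one.

## 5 Proper learning in the discrete setting

Given $n\ge k^{d+1}$ observations, let $\sigma(v,\Pi)$ be the empirical conditional entropy of $v$ given $\Pi$. Then $\mathcal S$ is the maximized log-likelihood multiplied by $-1/n$. For $\alpha\in(0,1)$ and a large absolute constant $C_0$, put
$$\delta_n=C_0\,\frac{\big(k^{d+1}+d\log p+\log(1/\alpha)\big)\log^2(kn)}{n}.$$

**Lemma 5.1.** For every $P$, the following holds with probability at least $1-\alpha$. There is a set function $g$ such that
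$$|\mathcal S(\mathcal G)-g(S)-\Delta(\mathcal G)|\le\tfrac12\Delta(\mathcal G)+|S|^2\delta_n$$
for all $S$ and $\mathcal G$ as in Definition 2.1. In particular, the score is $\delta_n$-accurate.

Let $\hat P$ be the Bayesian network on $\hat{\mathcal G}$ whose conditional probabilities are estimated after adding one to every cell count.

**Theorem 5.1.** Let $P$ be Markov to a $d$-polytree, and run ARPS with $\delta=\delta_n$. Then, with probability at least $1-\alpha$,
$$\mathrm{KL}(P\|\hat P)\le Cd^4p^2\delta_n.$$
The computation takes $O_d(np^{d+1}+p^{d+3})$ operations.

For fixed $d$ and $\alpha$, divergence $\varepsilon$ is therefore reached with $\tilde O(p^2k^{d+1}/\varepsilon)$ observations. For fixed $d$ and $k$, the estimator is uniformly consistent when $p=O(n^a)$ with $a<1/2$.

## 6 Proper learning under misspecification

Now let $P$ be arbitrary, and let $\kappa$ be the minimum of $\Delta(\mathcal G)$ over all $d$-polytrees on $V$. Since $\kappa$ is unknown, we run ARPS with $\delta=2^j\delta_n$ for $0\le j\le C_0\log(pn)$ and keep the output with the smallest score.

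**Theorem 6.1.** For every $P$, with probability at least $1-\alpha$, the resulting $d$-polytree distribution satisfies
$$\mathrm{KL}(P\|\hat P)\le Cd^4p^2\big(\kappa\log(kn)+\delta_n\big).$$

This does not conflict with Dasgupta [1999], whose hardness result concerns small constant factors in the negative log-likelihood.

## 7 Discussion

Knowledge of the skeleton and faithfulness are both unnecessary for proper learning of bounded in-degree polytrees in polynomial time. The reason is Theorem 4.1: at a small cost in fit, the polytree can be chosen so that all its head sides come from a computable list of at most $p^2$ sets.

We have not determined the best sample size achievable in polynomial time. Choo et al. [2024] show that order $p/\varepsilon$ is necessary, and sufficient up to logarithms when the skeleton is known. Our extra factor $p$ arises chiefly because errors can add up over as many as $p$ refinement steps. We do not know whether it can be removed, or how far the factor in Theorem 6.1 can be lowered.

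An exponent growing with $d$ in the running time is to be expected, since a single family can encode a noisy parity of $d$ variables. We have not tuned the constants or studied empirical performance.

## Supplementary material

### A Proofs for Section 4

Let $P$ be Markov to the $d$-polytree $\mathcal G_0$, and let the score be $\delta$-accurate. Call $W\subseteq V$ *closed* if $P_W$ is Markov to the induced subgraph $\mathcal G_0[W]$. In Lemmas A.1–A.4, $W$ is closed and graph notions refer to $\mathcal G_0[W]$.

For $u\in W$ or $u=\varnothing$, define the strength of an edge by
$$s_u(e)=I\big(T(e);\,W\setminus T(e)\mid u\big),\qquad s(e)=s_\varnothing(e).$$
Given a node $y$ with family $F$, put $W_a=T(a\to y)$ for each parent $a$, and let $W_y$ be the rest of $W$. For $A\subseteq F$, put $W_A=\bigcup_{a\in A}W_a$.

**Lemma A.1.** Let $e=x\to y$, and let $F$ be the family of $y$.

(a) $s_u(e)=I(H(e);W\setminus H(e)\mid u)$, and $s_x(e)=0$.

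(b) $I(W_A;W_B\mid z)=I(A;B\mid z)$ for every partition $F=A\cup B$ and every $z\in W$ or $z=\varnothing$.

(c) If $u$ is $\varnothing$ or a non-descendant of $y$, and $x\in A\subseteq\mathrm{Pa}(y)$, then $s_u(e)\le I(A;F\setminus A\mid u)$.

(d) If $x$ and $y$ lie in the head side of an edge out of $u$, and $u$ is not an ancestor of $x$, then $s_u(e)=s(e)$.

(e) Let $e_i=x_i\to y$, $i=1,\dots,m$, be the edges into $y$. Let each $t_i$ be $\varnothing$ or a node of $T(e_i)$. Then
$$h(y\mid t_1,\dots,t_m)-h(y\mid x_1,\dots,x_m)\le\sum_i s_{t_i}(e_i).$$

*Proof.* (a) Different trees of the forest are independent, also given $u$. Every path from $T(e)\setminus x$ to $H(e)$ has $x$ as a non-collider.

(b) The Markov factorization gives
$$P_W=P_F\prod_{a\in F}P_{W_a\setminus a\mid a}.\tag{3}$$
This product form persists when the value of $z$ is fixed. So, given $z$, the sets $W_A$ and $W_B$ are independent given $A$, and also given $B$. The identity follows.

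(c) Given $u$, the parents of $y$ are mutually independent by d-separation. Hence
$$I(A;F\setminus A\mid u)=h(y\mid \mathrm{Pa}(y)\setminus A,\,u)-h(y\mid\mathrm{Pa}(y),\,u).\tag{4}$$
This increases with $A$. By (b), it equals $s_u(e)$ when $A=\{x\}$.

(d) The node $u$ is not a descendant of $y$, so (4) applies with $A=\{x\}$. The path from $u$ to $y$ starts with an edge out of $u$. If this path is not directed, then $u$ and $y$ have no common ancestor, so $u$ is independent of $F$. If it is directed, then $u\in W_b$ for a parent $b\ne x$, so $u$ is independent of $F$ given $b$. In both cases $u$ can be dropped from (4).

(e) Replace the parents one at a time. With $R=\{t_1,\dots,t_{i-1},x_{i+1},\dots,x_m\}$, step $i$ increases the conditional entropy by at most
$$I(x_i;y\mid R,t_i)\le I(x_i;y,R\mid t_i)\le s_{t_i}(e_i),$$
because $y$ and $R$ lie outside $T(e_i)$. ∎

**Lemma A.2.**

(a) If $e$ is an edge out of $z$ and $K$ is solid with $z\notin K$, then $K\subseteq H(e)$ or $K\cap H(e)=\emptyset$.

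(b) If $|\mathcal P_\varnothing^W|=1$, then $\mathcal G_0[W]$ is connected and every edge has $s(e)>2p\gamma$.

(c) Let $y\neq z$ have family $F$. Let $A$ consist of the parents of $y$, other than $z$, that $\mathcal P_z^W$ separates from $y$. Then $I(A;F\setminus A\mid z)$ is at most $\gamma$ if $z$ is a node, and at most $\gamma+32dp\gamma$ if $z=\varnothing$.

*Proof.* For $2\le|E|\le d+1$, let $J(E,z)$ be the minimum of $I(E_1;E_2\mid z)$ over partitions of $E$ into two nonempty sets. Accuracy gives
$$\tau(E,z)\le4J(E,z)+2\eta.$$
So a $z$-link has $J>0$, and a $\varnothing$-link has $J>2p\gamma$.

By Lemma A.1(a), no $z$-link in $W$ meets both $H(e)$ and its complement, which proves (a). In (b), every partition of $W$ into two nonempty sets is crossed by a $\varnothing$-link. The two sets therefore have mutual information greater than $2p\gamma$, which proves both claims.

For (c), let $E\subseteq F\setminus z$ with $|E|\ge2$. Some DAG on $E\cup z$ of in-degree at most $d$ has $\Delta=0$. If $|E\cup z|\le d+1$, take a complete DAG. Otherwise $E=F$, and by (3) we can take a complete DAG on $F$ together with the edge $a\to z$, where $z\in W_a$. Accuracy now gives
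$$\tau(E,z)\ge\tfrac14J(E,z)-2\eta.$$
So if $E$ is not a $z$-link, then $J(E,z)\le\theta$. Here $\theta=16\eta$ if $z$ is a node, and $\theta=16\eta+32p\gamma$ if $z=\varnothing$.

Divide $F\setminus z$ repeatedly along minimizing partitions until every piece $E_i$ is a $z$-link or a single node. This takes at most $d$ divisions, so
$$\sum_ih(E_i\mid z)-h(F\mid z)\le d\theta.$$
The set $A$ is a union of pieces. Subadditivity of entropy gives $I(A;F\setminus A\mid z)\le d\theta$. ∎

The next lemma shows that errors add, rather than multiply, during refinement.

**Lemma A.3.**

(i) Refine the members of $\mathcal P_\varnothing^W$ into their maximal solid subsets. If the ends of $e$ lie in different parts, then $s(e)\le33dp\gamma$.

(ii) Suppose that $\mathcal G_0[W]$ is connected, and let $e_0$ be an edge out of $u$. If the ends of $e$ lie in $H(e_0)$ and in different blocks of $u$, then $s_u(e)\le p\gamma$.

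*Proof.* In (i), put $u=\varnothing$ and $\beta=\gamma+32dp\gamma$. In (ii), put $\beta=0$ and start refinement from $\{\{u\},W\setminus u\}$. There are at most $p-1$ refinement steps. It suffices to show by induction that an edge of the stated kind whose ends are separated at step $j$ has $s_u(e)\le\beta+j\gamma$.

Separation at step $0$ occurs only in (i). There the bound follows from Lemmas A.1(c) and A.2(c).

Suppose step $j\ge1$ separates the ends of $e=x\to y$ by dividing a part $K$ along $\mathcal P_z^W$, where $z\notin K$. Take $A\ni x$ as in Lemma A.2(c), and put $B=F\setminus A$. Let $D$ be whichever of $W_A$ and $W_B$ does not contain $z$. Lemma A.1(b,c) and the chain rule give
$$s_u(e)\le I(W_A;W_B\mid u)=I(W_A;W_B\mid u,z)+I(z;D\mid u).$$
Now $u$ is $\varnothing$ or belongs to $W_A\cup W_B$. So the first term on the right is at most $I(W_A;W_B\mid z)=I(A;B\mid z)\le\gamma$.

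If $z$ and $y$ lie in different trees, then $D=W_A$ and the second term vanishes. Otherwise we choose an edge $f$ on the path from $y$ to $z$:

- In (ii) with $z\notin H(e_0)$, take $f=e_0$, so that $s_u(f)=0$.
- In all other cases, take an edge whose ends were separated before step $j$. One exists because $y\in K$ and $z\notin K$. In (ii) it lies within $H(e_0)$. By induction, $s_u(f)\le\beta+(j-1)\gamma$.

The side of $f$ containing $z$ is connected and avoids $y$. It therefore lies within a single $W_a$, and so is disjoint from $D$. Hence $I(z;D\mid u)\le s_u(f)$, which completes the induction. ∎

**Lemma A.4.** Every set $K$ that is solid in a closed set $W$ is closed.

*Proof.* Consider the edges $e=z\to y$ with $y\in K$ and $z\notin K$. By Lemma A.2(a), $T(e)$ is disjoint from $K$.

These tail sides are also pairwise disjoint. Indeed, $T(e)$ is connected and avoids $K$, so it cannot contain both ends of another such edge $e'$. If it met $T(e')$, it would thus lie inside $T(e')$. By symmetry the two sets would be equal, forcing $e=e'$.

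The union of $K$ and these tail sides is closed under taking parents, so its distribution factorizes according to the induced subgraph. Each tail side enters the factor of only one node of $K$. Summing out the tail sides leaves a factorization according to $\mathcal G_0[K]$. ∎

**Proof of Theorem 4.1.** *The cost of Step 1.* By Lemma A.4, all parts arising in Step 1 are closed. Suppose $W$ is replaced by parts $K$, and let $K_y$ be the part containing $y$. With parents taken in $\mathcal G_0[W]$,
$$\sum_Kh(K)-h(W)=\sum_{y\in W}\big[h(y\mid\mathrm{Pa}(y)\cap K_y)-h(y\mid\mathrm{Pa}(y))\big].$$
By Lemmas A.1(e) and A.3(i), this is at most $33dp\gamma$ times the number of edges cut by the replacement. No edge is cut twice. So, if $m$ edges of $\mathcal G_0$ join different final parts,
$$\sum_{W\text{ final}}h(W)-h(V)\le33dp\gamma\,m.\tag{5}$$

*Choosing new tails.* Fix a final part $W$. By Lemma A.2(b), $\mathcal G_0[W]$ is connected and all its edges have strength greater than $2p\gamma$.

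Call an edge $f=a\to b$ *loose at $u$* if $a$ and $b$ lie in the head side of an edge out of $u$ and in different blocks of $u$. Let $U(f)$ consist of $a$ and all nodes at which $f$ is loose. Every $u\in U(f)$ has three properties:

1. $s_u(f)\le p\gamma$, by Lemmas A.1(a) and A.3(ii).
2. $u$ is an ancestor of $a$. Otherwise Lemma A.1(d) would give $s_u(f)=s(f)>2p\gamma$.
3. Every solid set containing $a$ and $b$ contains $u$. For $u\neq a$, this holds because a solid set avoiding $u$ lies within one block of $u$.

The set $U(f)$ is totally ordered by ancestry. To see this, suppose that $u,u'\in U(f)$ are incomparable. They have no common ancestor, since it would have two directed paths to $a$. So they are independent, and
$$I(u;H(f))+I(u';H(f))\le I(u,u';H(f))\le s(f).$$
Since $u,u'\in T(f)$, the left side equals $2s(f)-s_u(f)-s_{u'}(f)$. Hence $s(f)\le2p\gamma$, a contradiction.

Let $t(f)$ be the element of $U(f)$ that is an ancestor of all the others. Define $\mathcal G'_W$ by replacing each edge $f=a\to b$ with $f'=t(f)\to b$.

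*Admissibility.* Fix an original edge $e=x\to y$, and put $K=B(x,y)$. Then $K\subseteq H(e)$ by Lemma A.2(a). Since $t(e)\in T(e)$, the edge $e'$ has exactly one end in $K$. We claim that for every other original edge $f=a\to b$,
$$b\in K\iff t(f)\in K.\tag{6}$$

Suppose $b\in K$. Then $a\in H(e)$, because $f\neq e$. Assume that $a\notin K$. Then $f$ is loose at $x$, so $x$ is an ancestor of $a$ by property 2. The directed path from $x$ to $a$ passes through $y$, so $y\in T(f)$. Thus $K$ avoids $a$ and meets both sides of $f$, contradicting Lemma A.2(a). Hence $a\in K$, and property 3 gives $t(f)\in K$.

Conversely, suppose $t(f)\in K$ and $b\notin K$. As descendants of $t(f)$, both $a$ and $b$ lie in $H(e)$. If they lay in one block of $x$, that block would contain $t(f)$ by property 3 and so would equal $K$. Hence $f$ is loose at $x$, and $t(f)$ is an ancestor of $x$. This contradicts $t(f)\in H(e)$, and (6) is proved.

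By (6), each of the $|W|-1$ new edges is the only edge crossing some cut. So the new edges are distinct and form a tree, in which the head side of $e'$ is $K$.

It remains to check that $K=B(t(e),y)$. The solid set $K$ avoids $t(e)$, so $K\subseteq B(t(e),y)$. The solid set $B(t(e),y)$ avoids $x$, because either $t(e)=x$ or $e$ is loose at $t(e)$. So it is contained in $K$. In-degrees are unchanged, and therefore $\mathcal G'_W$ is admissible.

*The total cost.* By Lemma A.1(e) and property 1,
$$\Delta(\mathcal G'_W)\le(|W|-1)p\gamma.$$
The divergence $\Delta(\mathcal G')$ is the sum of these terms and the left side of (5). Since $\mathcal G_0$ has fewer than $p$ edges, $\Delta(\mathcal G')\le33dp^2\gamma$. ∎

**Proof of Theorem 4.2.** We first verify the recursions, for an arbitrary score. Call a connected $d$-polytree on a subset of $W$ containing $u$ *consistent from $u$* if the following holds for each of its edges $w\to v$. The side not containing $u$ equals $B(w,v)$ if it is the head side, and $W\setminus B(w,v)$ if it is the tail side. We claim:

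- $\mathrm{Out}(u,B)$ is the least total score of the nodes of $B$, over consistent polytrees on $B\cup\{u\}$ in which $u$ is a leaf with an outgoing edge.
- $\mathrm{In}(u,B)$ is the least score of a polytree on $W\setminus B$ that is consistent from $u$.

In the first case remove the child $v$ of $u$, and in the second remove $u$. The parent set of the removed node is valid. The branches to be scored are precisely the subproblems on the right side of (1) or (2). Conversely, for a valid parent set these subproblems partition the remaining nodes, and any solutions to them combine into a consistent polytree.

The subproblems score strictly fewer nodes, so the claims follow by induction. The same decomposition gives the optimum over admissible polytrees on $W$.

There are $O(p^{d+2})$ statistics $\tau$, and at most $2p$ parts arise in Step 1. For each part, the partitions $\mathcal P_z^W$ take $O_d(p^{d+2})$ operations. There are $O(p)$ refinement runs, each taking $O(p^3)$ operations. The dynamic programs have $O(p^2)$ states, and each state has $O(p^d)$ choices costing $O_d(p)$ operations each. The total is $O_d(p^{d+3})$.

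Finally, Step 2 ensures that $\mathcal S(\hat{\mathcal G})\le\mathcal S(\mathcal G')$. For any $\mathcal G$ with $\mathcal S(\mathcal G)\le\mathcal S(\mathcal G')$, accuracy gives
$$\Delta(\mathcal G)\le16\Delta(\mathcal G')+8p^2\delta\le Cd^4p^2\delta.\qquad∎$$

### B Proofs for Sections 5 and 6

**Lemma B.1.** Let $P$ be any distribution, and let $\mathcal G$ be a DAG on $S$ with $|S|=r$. Put
$$L=\log(P_S/P_{\mathcal G}),\qquad M=2r\log(kn),\qquad \lambda=\frac1{2M+4}.$$
Then, for either sign,
$$\log \mathrm E_P\,e^{\pm\lambda L}\le\pm\lambda\Delta(\mathcal G)+\tfrac12\lambda\Delta(\mathcal G)+1/n.$$

*Proof.* Let $\varphi(t)=e^t-1-t$. Since $\mathrm EL=\Delta(\mathcal G)$ and $\mathrm Ee^{-L}\le1$, we have $\mathrm E\varphi(-L)\le\Delta(\mathcal G)$.

Also $L\le\sum_v\ell_v$, where $\ell_v=-\log P(x_v\mid x_{\mathrm{Pa}(v)})$ satisfies $\mathrm Ee^{\ell_v}\le k$. Convexity gives $\mathrm Ee^{L/r}\le k$.

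We bound $\varphi(\pm\lambda t)$ in three ranges.

- If $t\le0$, it is at most $\varphi(\lambda|t|)\le\lambda^2\varphi(-t)$.
- If $0\le t\le M$, it is at most $\lambda^2t^2\le\lambda^2(M+2)\varphi(-t)$, since $\varphi(-t)\ge t^2/(2+t)$.
- If $t>M$, it is at most $e^{t/(2r)}\le e^{t/r}/(kn)$.

Hence $\mathrm E\varphi(\pm\lambda L)\le\lambda\Delta(\mathcal G)/2+1/n$. The claim follows from $\log x\le x-1$. ∎

**Proof of Lemma 5.1.** Let $\tilde P$ be the empirical distribution, and put $g(S)=-\mathrm E_{\tilde P}\log P_S$. The empirical entropy of $F$ is $g(F)-\mathrm{KL}(\tilde P_F\|P_F)$.

For $|F|\le d+1$, the method of types [Cover and Thomas, 2006, Theorem 11.2.1] gives
$$\Pr\big(\mathrm{KL}(\tilde P_F\|P_F)>t\big)\le(n+1)^{k^{d+1}}e^{-nt}.$$
So, with probability at least $1-\alpha/2$, all such $F$ satisfy
$$\mathrm{KL}(\tilde P_F\|P_F)\le\rho:=\frac{k^{d+1}\log(n+1)+(d+1)\log(p+1)+\log(2/\alpha)}{n}.\tag{7}$$
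On this event, $|\mathcal S(\mathcal G)-g(S)-\mathrm E_{\tilde P}L|\le r\rho$.

Lemma B.1 and Markov's inequality give
$$\Pr\big(|\mathrm E_{\tilde P}L-\Delta(\mathcal G)|>\tfrac12\Delta(\mathcal G)+t\big)\le2e^{1-n\lambda t}.$$
There are at most $p^{r(d+1)}$ DAGs of in-degree at most $d$ on subsets of size $r$. For these, take
$$t=\frac{r(d+1)\log p+r+\log(4e/\alpha)}{n\lambda}.$$
The total failure probability over all $r$ is then at most $\alpha/2$. For large $C_0$ we have $t+r\rho\le r^2\delta_n$. ∎

**Proof of Theorem 5.1.** We work on the event from the preceding proof. Theorem 4.2 gives $\Delta(\hat{\mathcal G})\le Cd^4p^2\delta_n$.

For a family $F$ of $\hat{\mathcal G}$, let
$$R_F=\frac{n\tilde P_F+1}{n+k^{|F|}}.$$
The factors of $\hat P$ are conditionals of the $R_F$. So the chain rule gives
$$\mathrm{KL}(P\|\hat P)\le\Delta(\hat{\mathcal G})+\sum_F\mathrm{KL}(P_F\|R_F).$$

Write $D(P,R)=\sum_x\big(\sqrt{P(x)}-\sqrt{R(x)}\big)^2$. We use the standard inequalities [Birgé and Massart, 1998, Lemma 5]
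$$D(P,R)\le\mathrm{KL}(P\|R)\le\big(2+\log\max_xP(x)/R(x)\big)\,D(P,R).$$
By (7) and the triangle inequality for $\sqrt D$,
$$D(P_F,R_F)\le2\rho+2\|\tilde P_F-R_F\|_1\le2\rho+4k^{d+1}/n.$$
Moreover $P_F/R_F\le2n$. Hence $\mathrm{KL}(P_F\|R_F)\le\delta_n$ for large $C_0$, and
$$\mathrm{KL}(P\|\hat P)\le\Delta(\hat{\mathcal G})+p\delta_n.\tag{8}$$
Computing all local scores takes $O_d(np^{d+1})$ operations. ∎

**Proof of Theorem 6.1.** Let $Q$ be a $d$-polytree distribution with $\mathrm{KL}(P\|Q)=\kappa$. We write $\Delta_P$ and $\Delta_Q$ for $\Delta$ under the two distributions. The plan is to show that the score computed from $P$-samples is accurate for $Q$.

Fix $\mathcal G$ on $S$ with $|S|=r$, and put $L=\log(Q_S/Q_{\mathcal G})$. For every set $F$, the cross-entropy $-\mathrm E_P\log Q_F$ exceeds the entropy of $P_F$ by an amount in $[0,\kappa]$. Therefore
$$|\Delta_P(\mathcal G)-\mathrm E_PL|\le(r+1)\kappa.$$
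Apply the variational inequality $\mathrm E_Pf\le\mathrm{KL}(P\|Q)+\log\mathrm E_Qe^f$ to $f=\pm\lambda L$, and use Lemma B.1 for $Q$. Together with the last display, this yields
$$|\Delta_P(\mathcal G)-\Delta_Q(\mathcal G)|\le\tfrac12\Delta_Q(\mathcal G)+Cr\log(kn)\,(\kappa+1/n).\tag{9}$$

On the event in the proof of Lemma 5.1, it follows that $\mathcal S(\mathcal G)-g(S)$ lies between
$$\tfrac14\Delta_Q(\mathcal G)-r^2\delta^*\quad\text{and}\quad\tfrac94\Delta_Q(\mathcal G)+r^2\delta^*,\qquad\text{where }\delta^*=C\big(\kappa\log(kn)+\delta_n\big).$$
So the score is $\delta^*$-accurate for $Q$.

Since $\kappa\le p\log k$, some value of $\delta$ on the grid lies in $[\delta^*,2\delta^*]$. The selected graph scores no worse than the output of that run. Theorem 4.2 applied to $Q$ therefore gives $\Delta_Q(\hat{\mathcal G})\le Cd^4p^2\delta^*$.

Now (9) bounds $\Delta_P(\hat{\mathcal G})$. Inequality (8), whose proof did not use the Markov assumption, completes the argument. ∎
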